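\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\me}{{\mathfrak m}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\gS}{{\EuScript S}}
\newcommand{\gZ}{{\EuScript Z}}
\newcommand{\tZ}{\tilde{\EuScript Z}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\ap}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\mathrm{d}}
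\newcommand{\res}{\operatorname{res}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{3pt plus 2pt}

\title{Cartan subalgebras, non-simple roots, and Poisson commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\te$ be a Cartan subalgebra of a semisimple Lie algebra $\g$. Panyushev and Yakimova proved that
$\te$ and the bi-homogeneous components of the symmetric invariants of $\g$ generate a maximal Poisson
commutative subalgebra $\tZ\subset\gS(\g)$, which is polynomial and complete on every regular orbit.
We give a short proof of their theorem. All its parts follow from one fact: once the non-simple positive
roots are inverted, $\tZ$ restricts isomorphically onto the coordinate ring of Kostant's affine space
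$f+\be$. We also derive their commutativity criterion by factorising a quadratic polynomial.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{}
We work over an algebraically closed field $\bbk$ of characteristic zero. Let $\g$ be a semisimple Lie
algebra. Its symmetric algebra $\gS(\g)$ carries the Lie--Poisson bracket, and the transcendence degree
of a Poisson commutative subalgebra is at most $\bb(\g)=\frac12(\dim\g+\rk\g)$. Two ways of attaining
this bound are relevant here. Both start from the algebra of invariants $\gS(\g)^\g$.

{\bf I.} Mishchenko and Fomenko \cite{MF} take the iterated derivatives of the invariants in a fixed
regular semisimple direction. Tarasov \cite{T} proved that the resulting Poisson commutative subalgebra
is maximal. His method, explained in detail by Kostant \cite{K09}, is to restrict it to $f+\be$, where
$\be$ is a Borel subalgebra and $f$ is a principal nilpotent element opposite to $\be$.

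{\bf II.} An $\f$-stable decomposition $\g=\f\oplus\me$, with $\f$ a subalgebra, makes $\gS(\g)$
bi-graded. The bi-homogeneous components of the invariants, considered by Bogoyavlenski \cite{Bo},
generate a subalgebra $\gZ_{(\g,\f)}$. Panyushev and Yakimova \cite{PY} found that it need not be Poisson
commutative and determined when it is. For a Cartan subalgebra $\te$, let $\gZ=\gZ_{(\g,\te)}$ and let
$\tZ$ be generated by $\gZ$ and $\te$. Then, by \cite[Theorem~3.2]{PY},
\begin{itemize}
\item[\sf 1)] $\gZ$ and $\tZ$ are polynomial rings in $\bb(\g)$ variables;
\item[\sf 2)] each of them is complete on all regular orbits;
\item[\sf 3)] $\tZ$ is maximal among the Poisson commutative subalgebras of $\gS(\g)$.
\end{itemize}

\subsection{}
The only earlier proof of this theorem known to us is the one in \cite{PY}. It compares the differentials
of $\tZ$ with those of Mishchenko--Fomenko subalgebras and imports the dimensions of the latter, at regular
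and subregular points, from \cite{PY08,PY20}. Completeness is obtained by deformation from the regular
nilpotent orbit. For maximality, the locus where the differentials drop rank is covered by three pieces and
shown to have codimension at least two, after which the algebraic closedness theorem of \cite{PPY} is applied.

The proof in this note needs none of these steps, and it uses no theorem on Mishchenko--Fomenko subalgebras.
Let $D$ be the product of the {\it non-simple\/} positive roots. We show that restriction is an isomorphism
\[
   \tZ[D^{-1}]\ \xrightarrow{\ \sim\ }\ \bbk[f+\be][D^{-1}] .
\]
The reason is that one $\rk\g\times\rk\g$ determinant equals the Jacobian of the basic invariants of the
Weyl group divided by the product of the simple roots. Properties {\sf 1)} and {\sf 2)} can be read off
from the isomorphism. It also shows that a polynomial commuting with $\tZ$ lies in $\tZ[D^{-1}]$. Every
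root is simple for some choice of $\be$, so no denominator can occur, and this is {\sf 3)}.

Several ideas are borrowed. The use of $f+\be$ and of its grading is due to Kostant and Tarasov, see
\cite[Sect.~3]{K09}. The recursion \eqref{eq:rec} goes back to \cite{MF}, and its treatment via the principal
$\mathfrak{sl}_2$ is that of \cite[Theorem~2.11]{K09}. The device of making a given root simple already
occurs in the subregular analysis of \cite{PY}. What we add is the determinant computation in
Lemma~\ref{lm:span}, which lets Tarasov's argument run across the walls of the simple roots, and the
resulting elimination of denominators.

Section~\ref{sect:1} lists the classical facts that we use. In Section~\ref{sect:2}, we prove the
commutativity criterion \cite[Theorem~2.1]{PY} in the form of an identity. The main theorem is proved in
Section~\ref{sect:3}.

\section{Preliminaries on invariants and roots}
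\label{sect:1}

\noindent
Let $\q$ be a finite-dimensional Lie algebra. We regard $F\in\gS(\q)$ as a function on $\q^*$, with
differential $\dd_\gamma F\in\q$ at $\gamma\in\q^*$. Then
$\{F,F'\}(\gamma)=\gamma([\dd_\gamma F,\dd_\gamma F'])$. In particular, for a subalgebra $\f\subset\q$,
\begin{equation}\label{eq:inv}
   \gamma([\f,\dd_\gamma F])=0\quad\text{for all } F\in\gS(\q)^\f \text{ and } \gamma\in\q^* .
\end{equation}
One calls a Poisson commutative subalgebra {\it complete\/} on a coadjoint orbit $\co$ if its restriction
to $\co$ has transcendence degree $\frac12\dim\co$.

Now let $\g$ be semisimple of rank $l$, with Cartan subalgebra $\te$, root system $\Delta$, root vectors
$e_\ap$, and Weyl group $W$. The Killing form $(\,\,,\,)$ identifies $\g^*$ with $\g$ and $\te^*$ with $\te$.
Thus the roots are elements of $\te\subset\gS(\te)$, and \eqref{eq:inv} gives $[x,\dd_xH]=0$ for
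$x\in\g$ and $H\in\gS(\g)^\g$. Put $n=\frac12|\Delta|$. Then $\bb(\g)=l+n$, and the regular orbits are those
of dimension $2n$.

Choose positive roots $\Delta^+$ with simple roots $\Pi$. Let $\g=\bigoplus_{k\in\mathbb Z}\g(k)$ be the
grading by the height of roots, so that $\g(0)=\te$. Set
\[
  \ut=\bigoplus_{k>0}\g(k),\quad \ut^-=\bigoplus_{k>0}\g(-k),\quad \be=\te\oplus\ut,\quad
  f=\sum_{\ap\in\Pi}e_{-\ap},\quad D=D_\Pi=\prod_{\ap\in\Delta^+\setminus\Pi}\ap .
\]
For $s\in\bbk^\times$, let $\tau_s$ be the element of the adjoint group acting on $\g(k)$ by $s^k$.

Fix homogeneous free generators $H_1,\dots,H_l$ of $\gS(\g)^\g$, of degrees $d_j\ge2$, and put
$P_j=H_j|_\te$. We rely on four standard facts.
\begin{itemize}
\item[\sf (A)] The $P_j$ freely generate $\gS(\te)^W$ \cite[Ch.~VIII, \S8.3]{Bou}. Their Jacobian is a
nonzero scalar multiple of $\prod_{\ap\in\Delta^+}\ap$, and $\sum_j(d_j-1)=n$ \cite[3.9, 3.13]{H}.
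\item[\sf (B)] $[f,\g(-k)]=\g(-k-1)$ for $k\ge0$. This holds because $f$ belongs to an
$\mathfrak{sl}_2$-triple whose semisimple element acts on $\g(k)$ by $2k$.
\item[\sf (C)] The closure of a regular orbit is a fibre of $(H_1,\dots,H_l):\g\to\bbk^l$ \cite[\S3]{K63}.
\item[\sf (D)] A Poisson commutative subalgebra of $\gS(\g)$ has transcendence degree at most $\bb(\g)$,
see e.g. \cite[Proposition~2.3]{K09}.
\end{itemize}

\section{An identity for the Poisson bracket}
\label{sect:2}

\noindent
Let $\q=\f\oplus\me$, where $\f$ is a subalgebra and $[\f,\me]\subset\me$, and write $x=x_\f+x_\me$
accordingly. The algebra $\gZ_{(\q,\f)}$ is generated by the components of the elements of $\gS(\q)^\q$ in
the spaces $\gS^i(\f)\otimes\gS^k(\me)$.

For $s\in\bbk^\times$, put $\vp_s(x)=x_\f+sx_\me$. The same symbol denotes the transposed map on $\q^*$ and
the induced automorphism of $\gS(\q)$. Then $(\vp_sF)(\gamma)=F(\vp_s\gamma)$ and
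$\dd_\gamma(\vp_sF)=\vp_s(\dd_{\vp_s\gamma}F)$. By the Vandermonde argument, $\gZ_{(\q,\f)}$ is generated by
the $\vp_sH$ with $H\in\gS(\q)^\q$ and $s\in\bbk^\times$. These are $\f$-invariant, since $\vp_s$ commutes
with the action of $\f$.

The vanishing relations in the next proof are those used in \cite{PY}. We read them as giving the roots and
the constant term of a single polynomial.

\begin{thm}\label{thm:com}
For $H,H'\in\gS(\q)^\q$, $\gamma\in\q^*$, and $s,t\in\bbk^\times$, we have
\begin{equation}\label{eq:id}
   \{\vp_sH,\vp_tH'\}(\gamma)=-(1-s)(1-t)\,C,\quad\text{where }\
   C=\gamma\bigl([(\dd_{\vp_s\gamma}H)_\f,(\dd_{\vp_t\gamma}H')_\f]\bigr).
\end{equation}
Hence $\gZ_{(\q,\f)}$ is Poisson commutative if and only if\/ $C=0$ for all $H,H',\gamma,s,t$.
\end{thm}
\begin{proof}
Put $a=\dd_\gamma(\vp_sH)$ and $b=\dd_\gamma(\vp_tH')$, so that $C=\gamma([a_\f,b_\f])$. Consider
\begin{align*}
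  p(r)&=(\vp_{1/r}\gamma)([\vp_ra,\vp_rb])\\
  &=\gamma([a_\f,b]+[a,b_\f]-[a_\f,b_\f])+r\,\gamma([a_\me,b_\me]_\me)+r^2\gamma([a_\me,b_\me]_\f).
\end{align*}
By \eqref{eq:inv}, the constant term is $-C$. Since $\vp_{1/s}a=\dd_{\vp_s\gamma}H$ and $H$ is
$\q$-invariant, \eqref{eq:inv} also gives $p(1/s)=0$. Likewise $p(1/t)=0$. If $s\ne t$, it follows that
$p(r)=-C(1-sr)(1-tr)$, and $r=1$ yields \eqref{eq:id}. Both $C$ and the left-hand side of \eqref{eq:id} are
polynomials in $s,t$. So the identity extends to $s=t$, and one of these polynomials is zero exactly when the
other is.
\end{proof}

\begin{cl}[{\cite[Corollary~2.2]{PY}}]\label{cl:ab}
The algebra $\gZ_{(\q,\f)}$ is Poisson commutative for every abelian $\f$. \qed
\end{cl}

\begin{ex}
Here is a variant of the counterexample in \cite{PY}. Take $\q=\mathfrak{sl}_4$ with the trace form,
$\f=\langle E_{34},E_{43},E_{33}-E_{44}\rangle$, and $\me=\f^\perp$. Let $H=\frac13\tr x^3$,
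$H'=\frac14\tr x^4$, and $\gamma=E_{12}+E_{23}+E_{34}+E_{41}+E_{32}$. Then $\gamma_\f=E_{34}$, and the two
arguments of the commutator in $C$ are
\[
  ((\vp_s\gamma)^2)_\f=\tfrac12s^2(E_{33}-E_{44}),\qquad ((\vp_t\gamma)^3)_\f=t^2E_{34}+t^3E_{43}.
\]
Thus $C=-s^2t^3$, and $\gZ_{(\q,\f)}$ is not Poisson commutative.
\end{ex}

\section{Restriction of the algebra $\tZ$ to $f+\be$}
\label{sect:3}

\noindent
Take $\q=\g$, $\f=\te$, and $\me=\ut\oplus\ut^-$. Let $H_{j,k}$ be the component of $H_j$ of degree $k$ in
$\me$. Then $H_{j,0}=P_j$, and $H_{j,1}=0$ because $\gS(\te)\otimes\me$ has no nonzero $\te$-invariants.
By {\sf (A)}, the list
\begin{equation}\label{eq:gen}
   H_{j,k}\qquad(1\le j\le l,\ \ 2\le k\le d_j)
\end{equation}
has $n$ entries. It generates $\gZ=\gZ_{(\g,\te)}$ over $\gS(\te)^W$ and $\tZ$ over $\gS(\te)$. In particular,
$\tZ$ is integral over $\gZ$. Neither algebra depends on $\Pi$. Both are Poisson commutative, by
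Corollary~\ref{cl:ab} and the inclusion $\gZ\subset\gS(\g)^\te$.

Set $R=\gS(\te)[D^{-1}]$. For $h\in\te$, let $v_{j,k}(h)$ be the component of $\dd_{f+h}H_j$ in $\g(-k)$.
It is polynomial in $h$, so $v_{j,k}\in\gS(\te)\otimes\g(-k)$.

\begin{lm}\label{lm:span}
For each $k\ge1$, the elements $v_{1,k},\dots,v_{l,k}$ generate the $R$-module $R\otimes\g(-k)$.
\end{lm}
\begin{proof}
We have $H_j(f+h)=H_j(\tau_{1/s}(f+h))=H_j(sf+h)$ for all $s\ne0$, whence $H_j(f+h)=P_j(h)$.
Differentiation in $h$ gives $v_{j,0}(h)=\dd_hP_j$. The $\g(-k)$-component of the equation
$[f+h,\dd_{f+h}H_j]=0$ is
\begin{equation}\label{eq:rec}
    [h,v_{j,k}(h)]=-[f,v_{j,k-1}(h)] .
\end{equation}

Let $k=1$ and write $v_{j,1}=\sum_{\ap\in\Pi}a_{j\ap}\otimes e_{-\ap}$ with $a_{j\ap}\in\gS(\te)$. Then
\eqref{eq:rec} says that $\ap\cdot a_{j\ap}=\partial_\ap P_j$, the derivative of $P_j$ along $\ap\in\te$.
Since $\Pi$ is a basis of $\te$, fact {\sf (A)} yields
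\[
   \det(a_{j\ap})=\frac{\det(\partial_\ap P_j)}{\prod_{\ap\in\Pi}\ap}=c\,D,\qquad c\in\bbk^\times .
\]
This is a unit of $R$, which proves the case $k=1$.

Let $k\ge2$. By induction and {\sf (B)}, the right-hand sides of \eqref{eq:rec} generate $R\otimes\g(-k)$.
The operator $\mathrm{ad}\,h$ on the left is diagonal on $\g(-k)$, with entries $-\ap(h)$ for the roots $\ap$
of height $k$. These roots divide $D$, so the operator defines an automorphism of $R\otimes\g(-k)$. Hence the
$v_{j,k}$ generate this module as well.
\end{proof}

Write the points of $f+\be$ as $f+h+u$, with $h\in\te$ and $u\in\ut$. As $\ut^-\simeq\ut^*$, restriction of
functions to $f+\be$ gives a homomorphism of $R$-algebras
\[
   \res:\ \gS(\g)[D^{-1}]\longrightarrow\bbk[f+\be][D^{-1}]=R\otimes\gS(\ut^-) .
\]

\begin{prop}\label{prop:iso}
The elements \eqref{eq:gen} are algebraically independent over $R$, and $\res$ maps $\tZ[D^{-1}]$
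isomorphically onto $R\otimes\gS(\ut^-)$.
\end{prop}
\begin{proof}
Grade $R\otimes\gS(\ut^-)$ by giving weight $0$ to $R$ and weight $i+1$ to $\g(-i)$. For $u=\sum_iu_i$ with
$u_i\in\g(i)$, invariance under $\tau_{1/s}$ gives
\[
   H_j\Bigl(f+h+\sum_{i\ge1}s^{i+1}u_i\Bigr)=H_j\bigl(h+s(f+u)\bigr)=\sum_ks^kH_{j,k}(f+h+u).
\]
Thus $\res H_{j,k}$ is the component of weight $k$ in $\res H_j$. The part of $\res H_j$ that is linear in $u$
is $(\dd_{f+h}H_j,u)$, that is, $\sum_{k\ge1}v_{j,k}$. A monomial of weight $k+1$ and of degree at least two
in $u$ involves only the $\g(-i)$ with $i<k$. Therefore
\[
   \res H_{j,k+1}-v_{j,k}\ \in\ R\otimes\gS\bigl(\g(-1)\oplus\dots\oplus\g(-k+1)\bigr)\qquad(k\ge1),
\]
where $H_{j,k+1}=0$ if $k\ge d_j$. By Lemma~\ref{lm:span} and induction on $k$, the image of $\tZ[D^{-1}]$
contains every $\g(-k)$ with $k\ge1$. So we have surjections
\[
   R[X_1,\dots,X_n]\longrightarrow\tZ[D^{-1}]\longrightarrow R\otimes\gS(\ut^-),
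\]
the first of which sends the variables to the elements \eqref{eq:gen}. The outer terms are finitely generated
domains of the same dimension $l+n$. Hence the composition is injective, and both maps are bijective.
\end{proof}

\begin{thm}[{\cite[Theorem~3.2]{PY}}]\label{thm:main}
Let $\g$ be a semisimple Lie algebra and $\te\subset\g$ a Cartan subalgebra.
\begin{itemize}
\item[\sf (i)] The algebras $\gZ$ and $\tZ$ are polynomial rings of transcendence degree $\bb(\g)$. Free
generators are obtained by adding to \eqref{eq:gen} the polynomials $P_1,\dots,P_l$ and a basis of\/ $\te$,
respectively.
\item[\sf (ii)] The algebras $\gZ$ and $\tZ$ are complete on every regular orbit $\co\subset\g$.
\item[\sf (iii)] If $F\in\gS(\g)$ and $\{F,\tZ\}=0$, then $F\in\tZ$. In other words, the Poisson commutative
subalgebra $\tZ$ is maximal.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} This is immediate from the algebraic independence in Proposition~\ref{prop:iso} and from {\sf (A)}.

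{\sf (ii)} Since $H_j=P_j+H_{j,2}+\dots+H_{j,d_j}$, we may replace the generator $H_{j,d_j}$ of $\tZ$ by
$H_j$. Then $\tZ$ is freely generated by $H_1,\dots,H_l$ and $n$ further elements $y_1,\dots,y_n$, which
include a basis of $\te$. Thus $D$ is a nonzero polynomial in the $y_i$ alone. By Proposition~\ref{prop:iso},
the map $(H_1,\dots,H_l,y_1,\dots,y_n)$ takes on $f+\be$ every value at which this polynomial is nonzero. In
view of {\sf (C)}, the image of $(y_1,\dots,y_n):\overline\co\to\bbk^n$ therefore contains the dense set
$\{D\ne0\}$. So the $y_i|_\co$ are algebraically independent. They generate $\tZ|_\co$, whence
$\trdeg\tZ|_\co=n=\frac12\dim\co$. The same holds for $\gZ|_\co$, because $\tZ$ is integral over $\gZ$.

{\sf (iii)} The algebra $\tZ[F]$ is Poisson commutative, so $F$ is algebraic over $\tZ$ by {\sf (i)} and
{\sf (D)}. Proposition~\ref{prop:iso} provides $F'\in\tZ[D^{-1}]$ with $\res F'=\res F$. The difference
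$E=F-F'$ is again algebraic over $\tZ$. If $E\ne0$, there is a relation $z_0+z_1E+\dots+z_mE^m=0$ with
$z_i\in\tZ$ and $z_0\ne0$. Applying $\res$, we get $\res z_0=0$, although $\res$ is injective on $\tZ$. Hence
$E=0$. Since $\Pi$ was arbitrary,
\[
    F\in\tZ[D_\Pi^{-1}]\quad\text{for every system of simple roots }\Pi .
\]
Write $F$ as a fraction in lowest terms over the polynomial ring $\tZ$. An irreducible factor of the
denominator divides every $D_\Pi$. The roots are linear forms in the free generators of $\tZ$, so such a factor
is proportional to a root $\ap$. But $\ap$ belongs to some $\Pi$, and then it does not divide $D_\Pi$. Thus the
denominator is constant, and $F\in\tZ$.
\end{proof}

\begin{rmk}
The localisation in Proposition~\ref{prop:iso} cannot be omitted. For $\g=\mathfrak{sl}_3$, take the
coefficients of the characteristic polynomial as basic invariants. On the matrices
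\[
   \begin{pmatrix} h_1&a&c\\ 1&h_2&b\\ 0&1&h_3\end{pmatrix}\in f+\be ,
\]
the elements \eqref{eq:gen} become $a+b$, $h_3a+h_1b$, and $c$, up to sign. Given $h$, they determine $a,b,c$
precisely when the non-simple root $h_1-h_3$ is nonzero. The hyperplane $h_1=h_3$ is reached by passing to
another Borel subalgebra, as in the proof of {\sf (iii)}.
\end{rmk}

\end{document}
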